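\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{hyp}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hATE}{\widehat{ATE}}
\newcommand{\hV}{\widehat{V}_{clu}}
\newcommand{\Ext}{\mathcal{E}}

\begin{document}

\title{\bf Clustering and External Validity\\ with Any Number of Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cluster-robust standard errors permit inference on the average treatment effect (ATE) net of village-level shocks, but their justification requires many villages and moment conditions. We construct confidence intervals whose coverage is guaranteed for any number of independent villages, each with its own effect and its own distribution of shocks. With bounded outcomes, they cover the ATE. Without any bound or moment, they cover the expected estimate over replications that stay within the range the experiment encountered. The first interval uses empirical likelihood with two pseudo-observations and the usual normal critical value, and is asymptotically identical to the cluster-robust interval. The second is a Bayesian bootstrap interval. It rests on an extension of Gaffke's inequality to unequal means, with a sharp factor of two.
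\end{abstract}

\section{Introduction}

The outcomes of a randomized controlled trial (RCT) respond to events that occur after randomization, such as local weather. Deeb and de Chaisemartin (2019) show that if those shocks are independent across villages, clustering by village yields conservative inference on the average treatment effect (ATE) net of the shocks, however much the effect varies across villages. Their coverage guarantee is asymptotic, and they point to two difficulties. Shocks operate at aggregate levels, so clusters are few: there are 11 and 37 in their applications. Moreover, the shocks that matter most for external validity may be rare (Rosenzweig and Udry, 2020), and a standard error cannot reflect a drought that did not happen. This paper asks what can be guaranteed about external validity with the villages one actually has.

\medskip
We keep their example of a cash grant randomized among farmers within villages. Apart from randomization, our only maintained assumption is that villages are independent. We consider two targets. When the outcome has known bounds, the target is the ATE. When it does not, no informative interval for the ATE exists (Bahadur and Savage, 1956), and we condition on the lowest and highest village-level estimates. The resulting target averages over all the shocks that would have left the other villages between those two values.

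\medskip
Our first result is that Wilks' theorem for empirical likelihood holds as a finite-sample inequality. Take independent variables that are bounded below and have arbitrary, unequal means. Delete the largest observation, and add the lower bound to the sample twice. Then the signed root of the empirical likelihood ratio for the average mean has an upper tail no heavier than that of a standard normal. This gives valid intervals for both targets. They involve no tuning parameter, and they are asymptotically identical to the cluster-robust interval. Under the usual moment conditions, the two targets differ by a negligible fraction of a standard error.

\medskip
Our second result concerns the Bayesian bootstrap (Rubin, 1981) with one pseudo-observation at the lower bound. We show that its $p$-value becomes valid once divided by the same $p$-value evaluated at the true means. Under a null on the average mean, this divisor is at least one half, and that bound is sharp. The resulting interval alters the sample less than the first one, which is an advantage with few villages.

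\medskip
Leading methods for few clusters, such as those in Ibragimov and M\"uller (2010) and Canay et al.\ (2021), need cluster-level statistics that are approximately normal around a common value. Village-level shocks need not be normal, however large the village, and villages need not share an effect. Finite-sample intervals that attain the normal-theory length are available for i.i.d.\ data with known bounds on the support or the kurtosis (Romano and Wolf, 2000; Austern and Mackey, 2022; Derumigny et al., 2025). Sandoval et al.\ (2026) and Freidling (2026) allow for heterogeneous effects in RCTs with bounded outcomes, but rely on concentration inequalities rather than normal quantiles.

\medskip
The closest work is on tests for nonnegative means. Vlassis and Thomas (2026) proved the conjecture of Gaffke (2005) that the Bayesian bootstrap $p$-value is valid when \emph{each} mean satisfies the null, and Ming et al.\ (2026b) study its efficiency. As Bissias and Learned-Miller (2026) observe, this controls the largest mean and not the average. Ming et al.\ (2026a) and Zhu and Duchi (2026) show that the empirical likelihood ratio is itself a $p$-value, again under a restriction on each mean. At a one-sided level of 2.5\%, that compares the log ratio to 3.69, whereas we compare it to 1.92. Allowing unequal means is essential here. Even if all villages have the same effect, their means generally differ after conditioning on the extremes.

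\medskip
Several of our tools come from elsewhere. Empirical likelihood is due to Owen (1988), and Chen et al.\ (2008) add a pseudo-observation to it in an asymptotic setting. Zubkov and Serov (2013) and Harremo\"es (2016) compare signed likelihood roots to the normal in parametric families. M\"uller (2025) treats extreme observations separately, using extreme value theory. The proof of our first result starts from the Margulis--Russo decomposition over pivotal coordinates (Russo, 1981). The proof of the second adapts the induction of Vlassis and Thomas (2026).

\medskip
For applied researchers, the message is the following. If our interval computed with known bounds excludes zero, there is evidence of an effect net of all village-level shocks, including those that did not occur. If the interval computed with the observed extremes excludes zero, the evidence concerns conditions in the range that the experiment encountered. Neither statement relies on an approximation.

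\section{Setup and finite-sample results}

\subsection{Setup and Notation}

There are $K\geq2$ villages. Village $k$ has $n_k$ households, $n=\sum_kn_k$, and $\overline n=n/K$. The potential outcomes $Y_{ik}(0)$ and $Y_{ik}(1)$ of household $i$ are random, and may depend in any way on household- and village-level shocks.

\begin{hyp}\label{h:rand} Stratified randomization\\
In each village, a subset of households of fixed size $n_{1k}\in\{1,\dots,n_k-1\}$ is treated. It is drawn uniformly at random, independently of the potential outcomes.
\end{hyp}

\begin{hyp}\label{h:ind} Independent villages\\
The $K$ vectors collecting each village's treatments and potential outcomes are mutually independent.
\end{hyp}

Let $X_k$ be the difference between the average outcomes of treated and untreated households in village $k$, multiplied by $n_k/\overline n$. The estimator and the cluster-robust variance of Deeb and de Chaisemartin (2019) are
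\[
\hATE=\frac1K\sum_{k=1}^KX_k,\qquad \hV=\frac1{K(K-1)}\sum_{k=1}^K\left(X_k-\hATE\right)^2.
\]
Under Assumption \ref{h:rand}, if the expectations exist,
\[
ATE:=\frac1n\sum_{i,k}\E\left[Y_{ik}(1)-Y_{ik}(0)\right]=\frac1K\sum_{k=1}^K\E(X_k).
\]

Our intervals use two numbers $a\leq b$ that bracket the $X_k$, which we call anchors. One may use \emph{known anchors} under the next assumption.

\begin{hyp}\label{h:bound} Known bounds\\
There are known constants $a<b$ such that $a\leq X_k\leq b$ for all $k$.
\end{hyp}
For instance, if outcomes lie in $[0,1]$, one can take $b=-a=\max_kn_k/\overline n$.

\medskip
Otherwise, one uses the \emph{observed anchors} $a=X_J$ and $b=X_{J'}$, where $J$ and $J'$ are the first and last villages when they are ranked by $X_k$, with ties ranked by index. Let $\Ext=(J,J',X_J,X_{J'})$, and let
\[
ATE(\Ext)=\E\left(\hATE\,\middle|\,\Ext\right).
\]
This parameter always exists, because $\hATE$ is bounded given $\Ext$. It is the average estimate obtained by holding the two extreme villages fixed, rerunning the experiment in the others, and discarding the runs that fall outside the observed range. Few village-level runs are discarded: Lemma \ref{l:ext} shows that on average at most two villages per replication fall outside that range, whatever $K$ is. Note that $ATE(\Ext)$ depends on the data, and that the conditioning trims extreme assignment noise as well as extreme shocks. Theorem \ref{t:asy} bounds its distance to $ATE$.

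\medskip
Finally, for $\theta>a$ and for $\theta<b$ respectively, define two vectors in $[-1,\infty)^K$:
\[
y^-(\theta)=\left(\frac{X_k-\theta}{\theta-a}\right)_{1\leq k\leq K},\qquad y^+(\theta)=\left(\frac{\theta-X_k}{b-\theta}\right)_{1\leq k\leq K}.
\]
We let $\Phi$ denote the standard normal cdf, $z_\gamma=\Phi^{-1}(\gamma)$, and $\alpha\in(0,1)$. If $a=b$, both intervals below are set to $\{a\}$.

\subsection{Finite-sample results}

For $y\in[-1,\infty)^K$ with ordered entries $y_{(1)}\leq\dots\leq y_{(K)}$, let
\[
W(y)=\max_{0\leq t<1}\left\{2\log(1-t)+\sum_{k=1}^{K-1}\log\left(1+ty_{(k)}\right)\right\}.
\]
Then $W(y^-(\theta))$ is the one-sided empirical log-likelihood ratio for the mean $\theta$, computed after deleting the largest $X_k$ and adding two copies of $a$. Let $CI_{el}=[L,U]$, where
\begin{align*}
L&=\inf\left\{\theta\in(a,b]:2W(y^-(\theta))<z_{1-\alpha/2}^2\right\},\\
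U&=\sup\left\{\theta\in[a,b):2W(y^+(\theta))<z_{1-\alpha/2}^2\right\}.
\end{align*}

\begin{thm}\label{t:el}
For every $K\geq2$, the following holds.
\begin{enumerate}
\item Let $Z=(Z_1,\dots,Z_K)$ have independent entries with $Z_k\geq-1$ and $\sum_k\E(Z_k)\leq0$. Then, for every $z>0$,
\[
P\left(\sqrt{2W(Z)}\geq z\right)\leq1-\Phi(z).
\]
\item Under Assumptions \ref{h:rand}, \ref{h:ind}, and \ref{h:bound}, with known anchors, $P(ATE\in CI_{el})\geq1-\alpha$.
\item Under Assumption \ref{h:ind}, with observed anchors, $P(ATE(\Ext)\in CI_{el}\mid\Ext)\geq1-\alpha$ almost surely.
\end{enumerate}
\end{thm}

Point 1 requires no upper bound, no variance, and no restriction on the individual means. Some adjustment of the sample is unavoidable. For i.i.d.\ binary data, Zubkov and Serov (2013) show that the normal tail of the unadjusted root understates the binomial tail, and that it becomes an upper bound once one success is turned into a failure. Point 1 shows that with one more pseudo-observation, the upper bound holds for all independent variables that are bounded below.

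\medskip
In the cash-grant example, Point 2 protects the researcher against a drought that no village experienced, because the pseudo-observations stand in for it. Point 3 makes no claim about such a drought. In exchange, it applies to any outcome, including one with no natural bound or with heavy tails.

\medskip
We turn to our second interval. Let $E_0,\dots,E_K$ be independent standard exponential variables, and for a fixed $y\in[-1,\infty)^K$ let
\[
G(y)=P\left(\sum_{k=1}^Ky_kE_k\leq E_0\right).
\]
Define $CI_{bb}$ like $CI_{el}$, with the condition $2W(\cdot)<z_{1-\alpha/2}^2$ replaced by $G(\cdot)>\alpha/4$. To compute it, draw Dirichlet weights $\omega_k=E_k/\sum_{j=0}^KE_j$. The lower limit is the $\alpha/4$ quantile of $\omega_0a+\sum_k\omega_kX_k$, and the upper limit is the $1-\alpha/4$ quantile of $\omega_0b+\sum_k\omega_kX_k$.

\begin{thm}\label{t:bb}
Let $Z=(Z_1,\dots,Z_K)$ have independent entries with $Z_k\geq-1$ and finite means $m=(m_1,\dots,m_K)$.
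\begin{enumerate}
\item For every $\gamma\in[0,1]$, $P(G(Z)\leq\gamma)\leq\gamma/G(m)$.
\item If $\sum_km_k\leq0$, then $G(m)\geq1/2$, so $P(G(Z)\leq\gamma)\leq2\gamma$. No constant below $2$ works for all $K$ and $\gamma$. The constant $1$ fails for every $K\geq2$ and $\gamma\in(0,1/2]$.
\item Points 2 and 3 of Theorem \ref{t:el} also hold for $CI_{bb}$.
\end{enumerate}
\end{thm}

If $m_k\leq0$ for every $k$, then $G(m)=1$ and Point 1 is the theorem of Vlassis and Thomas (2026). Point 2 shows that their theorem does not extend verbatim to the average mean, but that heterogeneity can at most double the error probability. The sharpness of the factor two comes from values of $\gamma$ near $1/2$, and we do not know the best constant at conventional levels. The choice between $CI_{el}$ and $CI_{bb}$ should be made before seeing the data.

\section{Large-sample results}

We now compare our intervals to the cluster-robust one when $K$ goes to infinity. The distributions of the $X_k$ may change with $K$.

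\begin{hyp}\label{h:mom} Regularity conditions
\begin{enumerate}
\item For some $r>2$ and $C<\infty$, $\E|X_k|^r\leq C^r$ for all $k$ and $K$.
\item $1/(K\hV)=O_p(1)$.
\item The anchors are the observed ones, or they are known and $b-a=o(\sqrt K)$.
\end{enumerate}
\end{hyp}

\begin{thm}\label{t:asy}
Under Assumptions \ref{h:rand}, \ref{h:ind}, and \ref{h:mom}:
\begin{enumerate}
\item The endpoints of $CI_{el}$ are $\hATE\pm\left(z_{1-\alpha/2}+o_p(1)\right)\hV^{1/2}$.
\item The endpoints of $CI_{bb}$ are $\hATE\pm\left(z_{1-\alpha/4}+o_p(1)\right)\hV^{1/2}$.
\item $ATE(\Ext)-ATE=O_p\left(K^{1/r-1}\right)=o_p\left(\hV^{1/2}\right)$.
\end{enumerate}
\end{thm}

By Point 1, the finite-sample guarantee of $CI_{el}$ has no first-order cost. By Point 2, $CI_{bb}$ is asymptotically 14\% longer at the 95\% level. By Point 3, conditioning on the extremes does not matter to first order under the usual moment conditions. The guarantee for $ATE(\Ext)$ is what remains when those conditions fail or when $K$ is small.

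\section{Applications}

This section draws implications from the design of the experiments. It does not reanalyze their data.

\subsection{Experiments with 11 and 37 clusters}

In Karlan et al.\ (2014), weather shocks operate in 11 regions, and outcomes such as farming costs have no natural upper bound. Point 3 of Theorems \ref{t:el} and \ref{t:bb} applies to the regional differences in means, provided that the regions are independent.

\medskip
In Cole et al.\ (2013), there are 37 villages and the outcome is binary, so known anchors are available. To see what protection against unseen shocks must cost, consider equally sized villages with $a=-1$, and suppose that they all report the same estimate $x$. The cluster-robust interval then has length zero, while the lower limit of $CI_{bb}$ is $(1+x)(\alpha/4)^{1/K}-1$.

No non-randomized lower limit based on the $X_k$ with error probability at most $\alpha/2$ can exceed $(1+x)(\alpha/2)^{1/K}-1$ at this sample. Indeed, let each $X_k$ equal $x$ with probability $\pi$ and $-1$ otherwise. If $\pi^K>\alpha/2$, the limit at this sample must be at most the mean, $(1+x)\pi-1$. With $K=37$ and $\alpha=0.05$, $CI_{bb}$ excludes zero once $x$ exceeds about $0.126$, and no such limit can do so below about $0.105$.

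\subsection{The ATE conditional on the shocks}

Our results also cover the effect given all realized shocks, $\frac1n\sum_{i,k}[Y_{ik}(1)-Y_{ik}(0)]$. Suppose that outcomes are bounded and that half of each village is treated. Pair treated and untreated households at random within villages, in the spirit of the mini-batches of Sandoval et al.\ (2026). Given the pairs and the potential outcomes, all $2^{n/2}$ assignments within pairs are equally likely. The pair differences are therefore independent, and their means average to this effect. Theorems \ref{t:el} and \ref{t:bb} then apply, with the $n/2$ pairs in place of the $K$ villages.

\section{Conclusion}

Independence across villages is enough for finite-sample inference on effects net of village-level shocks. With bounded outcomes, the inference accounts for all such shocks. Otherwise, it accounts for those within the range that the experiment encountered. Shocks common to all villages remain outside our results.

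\section*{References}
{\small
\begin{description}\setlength{\itemsep}{0pt}
\item Austern, M. and L. Mackey (2022). Efficient concentration with Gaussian approximation. arXiv:2208.09922.
\item Bahadur, R. R. and L. J. Savage (1956). The nonexistence of certain statistical procedures in nonparametric problems. \emph{Ann. Math. Statist.} 27.
\item Bissias, G. and E. Learned-Miller (2026). On the order-conditional optimality of Gaffke's bound. arXiv:2607.22971.
\item Canay, I., A. Santos, and A. Shaikh (2021). The wild bootstrap with a ``small'' number of ``large'' clusters. \emph{Rev. Econ. Statist.} 103.
\item Chen, J., A. Variyath, and B. Abraham (2008). Adjusted empirical likelihood and its properties. \emph{J. Comput. Graph. Statist.} 17.
\item Cole, S., X. Gin\'e, J. Tobacman, P. Topalova, R. Townsend, and J. Vickery (2013). Barriers to household risk management: Evidence from India. \emph{AEJ: Applied Economics} 5.
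\item Deeb, A. and C. de Chaisemartin (2019). Clustering and external validity in randomized controlled trials. arXiv:1912.01052.
\item Derumigny, A., L. Girard, and Y. Guyonvarch (2025). Can we have it all? Non-asymptotically valid and asymptotically exact confidence intervals for expectations and linear regressions. arXiv:2507.16776.
\item Efron, B. (1965). Increasing properties of P\'olya frequency functions. \emph{Ann. Math. Statist.} 36.
\item Freidling, T. (2026). Randomization inference with concentration inequalities. arXiv:2609.18586.
\item Gaffke, N. (2005). Three test statistics for a nonparametric one-sided hypothesis on the mean of a nonnegative variable. \emph{Math. Methods Statist.} 14.
\item Harremo\"es, P. (2016). Bounds on tail probabilities for negative binomial distributions. \emph{Kybernetika} 52.
\item Ibragimov, R. and U. K. M\"uller (2010). $t$-statistic based correlation and heterogeneity robust inference. \emph{J. Bus. Econ. Statist.} 28.
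\item Karlan, D., R. Osei, I. Osei-Akoto, and C. Udry (2014). Agricultural decisions after relaxing credit and risk constraints. \emph{Quart. J. Econ.} 129.
\item Ming, J., A. Ramdas, Y. Shen, R. Wang, and I. Waudby-Smith (2026a). Combining e-values using demi-supermartingales. arXiv:2603.10329.
\item Ming, J., A. Ramdas, Y. Shen, R. Wang, and I. Waudby-Smith (2026b). A triply efficient finite-sample confidence interval for bounded means. arXiv:2607.18661.
\item M\"uller, U. K. (2025). A more robust $t$-test. \emph{Rev. Econ. Statist.} 107.
\item Owen, A. B. (1988). Empirical likelihood ratio confidence intervals for a single functional. \emph{Biometrika} 75.
\item Romano, J. P. and M. Wolf (2000). Finite sample nonparametric inference and large sample efficiency. \emph{Ann. Statist.} 28.
\item Rosenzweig, M. and C. Udry (2020). External validity in a stochastic world: Evidence from low-income countries. \emph{Rev. Econ. Stud.} 87.
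\item Rubin, D. B. (1981). The Bayesian bootstrap. \emph{Ann. Statist.} 9.
\item Russo, L. (1981). On the critical percolation probabilities. \emph{Z. Wahrsch. Verw. Gebiete} 56.
\item Sandoval, R. J., S. Balakrishnan, A. Feller, M. I. Jordan, and I. Waudby-Smith (2026). On nonasymptotic confidence intervals for treatment effects in randomized experiments. arXiv:2601.11744.
\item Vlassis, N. and P. S. Thomas (2026). An exact distribution-free test for means of nonnegative random variables. arXiv:2607.08415.
\item Zhu, Y. and J. C. Duchi (2026). Finite-sample nonparametric mean tests: Leave-one-out duality and asymptotic optimality. arXiv:2609.05360.
\item Zubkov, A. M. and A. A. Serov (2013). A complete proof of universal inequalities for the distribution function of the binomial law. \emph{Theory Probab. Appl.} 57.
\end{description}
}

\section{Appendix}

\subsection{Useful Results}

\subsubsection{Two reductions}

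\begin{lem}\label{l:two}
It suffices to prove Point 1 of Theorems \ref{t:el} and \ref{t:bb} when each $Z_k$ takes at most two values.
\end{lem}

\textbf{Proof.} This reduction is classical. Let $\mu$ be a non-degenerate law with mean $m$, and let $c=\int(x-m)_+\mu(dx)=\int(m-x)_+\mu(dx)$. Then
\[
\mu=\mu(\{m\})\delta_m+\frac1c\iint_{l<m<h}\left[(h-m)\delta_l+(m-l)\delta_h\right]\mu(dl)\mu(dh).
\]
Thus $\mu$ is a mixture of laws with mean $m$ on at most two points of its support. Apply this independently to each $Z_k$ and condition on the mixing variables. \hfill$\square$

\medskip
For a variable with two values, we write $l<h$ for the values, $m$ for the mean, $p=(m-l)/(h-l)$ for the probability of $h$, and $q=1-p$.

\begin{lem}\label{l:ext}
Let Assumption \ref{h:ind} hold, and let $P_k$ be the law of $X_k$. For $k\notin\{J,J'\}$, let $I_k$ be the set of $x$ such that $(X_J,J)<(x,k)<(X_{J'},J')$ in the lexicographic order, and let $\pi_k=1-P_k(I_k)$. Given $\Ext$, those $X_k$ are independent with laws $P_k(\cdot\mid I_k)$. Moreover, $\E\big(\sum_{k\notin\{J,J'\}}\pi_k\big)\leq2$.
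\end{lem}

\textbf{Proof.} Fix $j\neq j'$ and condition on $X_j$ and $X_{j'}$, with $(X_j,j)<(X_{j'},j')$. The event $\{J=j,J'=j'\}$ is then $\bigcap_{k\neq j,j'}\{X_k\in I_k\}$. Conditioning independent variables on a product set gives the first claim.

Next, let $X'$ be an independent copy of $X$. If $(X'_k,k)<(X_J,J)$, then village $k$ ranks first once $X_k$ is replaced by $X_k'$, an event of probability $P(J=k)$. These probabilities sum to one. The same holds at the top of the ranking. \hfill$\square$

\subsubsection{Switching times}

For $t<1$, let $v=v(t)=-\log(1-t)$. For $\beta\geq-1$ and $1+t\beta>0$, we have
\begin{equation}\label{e:elem}
\frac t{1+t\beta}\leq\frac t{1-t}\leq\frac v{1-t},\qquad\text{and}\qquad\frac v{1-t}=ve^v\geq-\frac1e.
\end{equation}
Consider a function $\ell$ that is locally absolutely continuous on an interval $(t_0,1)$ with $-\infty\leq t_0<0$, and equal to $-\infty$ to its left. We call $\ell$ \emph{regular} if $\ell(0)=0$, $\ell'(0)$ exists, and for some $V\geq0$,
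\begin{equation}\label{e:reg}
\ell'(t)\geq\ell'(0)-V\frac{v}{1-t}\quad\text{almost everywhere on }(t_0,1).
\end{equation}
Sums of regular functions are regular. Linear functions are regular. By \eqref{e:elem}, so is $\log(1+t\beta)$ for $\beta\geq-1$, on any such interval where it is finite, since its derivative is $\beta-\beta^2t/(1+t\beta)$. So is any $\ell$ with $\ell(0)=0$ and $-\ell''$ nonnegative and nonincreasing, since then $\ell'(t)\geq\ell'(0)+\ell''(0)t$.

\begin{lem}\label{l:time}
Consider a variable with two values $-1\leq l<h$. There is an absolutely continuous cdf $F$ on $\mathbb R$ with $F(0)=p$, such that $\varphi^h=F/p$, $\varphi^l=(1-F)/q$, and $g=F'/F'(0)$ have the following properties.
\begin{enumerate}
\item For $y\in\{l,h\}$, $(\log\varphi^y)'(0)=y-m$, and $\varphi^y(t)\geq e^{-tm}(1+ty)$ on $[0,1)$.
\item For some $s\in\mathbb R$ and $\beta\geq-1$, $e^{tm}g(t)=e^{ts}(1+t\beta)\geq1-t$ on $[0,1)$.
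\item On $(-\infty,1)$, the functions $\log\varphi^h$, $\log\varphi^l$, and $\log g$ are regular.
\end{enumerate}
\end{lem}

\textbf{Proof.} Let $s$ be the point of $[l,h]$ closest to zero, and write $\tilde x=x-s$ for any $x$. Then $-1\leq\tilde l\leq0\leq\tilde h$. For $t<1$, set
\begin{align*}
1-F(t)&=\min\left\{1,qe^{-t\tilde m}(1+t\tilde l)\right\},&\beta&=\frac{\tilde m\tilde l}{\tilde m-\tilde l}\in[\tilde l,0],&&\text{if }\tilde m\geq0,\\
F(t)&=pe^{-t\tilde m}\max\left\{0,1+t\tilde h\right\},&\beta&=\frac{\tilde m\tilde h}{\tilde m-\tilde h}\in[0,\min(1,\tilde h)],&&\text{if }\tilde m<0.
\end{align*}
Note that
\begin{equation}\label{e:sum}
pe^{-t\tilde m}(1+t\tilde h)+qe^{-t\tilde m}(1+t\tilde l)=e^{-t\tilde m}(1+t\tilde m)\leq1.
\end{equation}
In both cases, $F(-\infty)=0$, $F(0)=p$, and $F<1$ on $(-\infty,1)$. The set where $F>0$ is an interval $(t_0,1)$. Differentiating there gives $F'(0)=q(m-l)$ and $g(t)=e^{-t\tilde m}(1+t\beta)>0$. Hence $F$ extends to an absolutely continuous cdf on $\mathbb R$.

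\medskip
\emph{Point 1.} On $(t_0,1)$, we have
\begin{equation}\label{e:low}
\varphi^y(t)\geq e^{-t\tilde m}(1+t\tilde y),\qquad y\in\{l,h\}.
\end{equation}
For one value of $y$ this is an equality by definition, and for the other it follows from \eqref{e:sum}. The two sides agree at the interior point $t=0$, so their slopes there both equal $y-m$. Moreover, $s\tilde y\geq0$, so $1+ty\leq(1+ts)(1+t\tilde y)\leq e^{ts}(1+t\tilde y)$ on $[0,1)$.

\medskip
\emph{Point 2.} The equality follows from the formula for $g$. The inequality is clear if $s\geq0$. If $s<0$, then $\tilde h=0$, so $\beta=0$, and $e^{ts}\geq1+ts\geq1-t$.

\medskip
\emph{Point 3.} The function $\log g$ is regular by its formula, and so is $\log\varphi^h$ when $\tilde m<0$. When $\tilde m\geq0$, let $Q=1-F$. On $(t_0,1)$, the functions $-Q'=q(m-l)g$ and $Q''=qe^{-t\tilde m}[\tilde m^2(1+t\tilde l)-2\tilde m\tilde l]$ are nonnegative and nonincreasing. The same is then true of $-(\log\varphi^h)''=Q''/F+(Q'/F)^2$, so $\log\varphi^h$ is regular.

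Finally, in both cases, \eqref{e:low} and \eqref{e:elem} give, on $(t_0,1)$,
\[
\frac{-(\log\varphi^l)'(t)}{m-l}=\frac{g(t)}{\varphi^l(t)}\leq\frac{1+t\beta}{1+t\tilde l}=1+(\beta-\tilde l)\frac t{1+t\tilde l}\leq1+(\beta-\tilde l)\frac v{1-t},
\]
where $0\leq\beta-\tilde l\leq2$. For $t<t_0$, the left-hand side is zero and the right-hand side is at least $1-2/e>0$. So \eqref{e:reg} holds on $(-\infty,1)$, with $V=(m-l)(\beta-\tilde l)$. \hfill$\square$

\subsubsection{A comparison with a Gaussian integral}

\begin{lem}\label{l:gauss}
Let $\Lambda(t)=st+\sum_j\log(1+t\gamma_j)$ be a finite sum with all $\gamma_j\geq-1$ and at least one $\gamma_j=-1$. Suppose $M=\max_{[0,1)}\Lambda>0$. Then $S=\Lambda'(0)>0$, and with $c=S^2/(2M)$,
\[
\int_0^1e^{\Lambda(t)}\frac{dt}{1-t}\geq\int_0^\infty e^{Sv-cv^2/2}dv.
\]
\end{lem}

\textbf{Proof.} $\Lambda$ is strictly concave with $\Lambda(0)=0$, so $S>0$. Let $u(v)=M-\Lambda(1-e^{-v})$ for $v\geq0$. This function decreases from $M$ to zero at some $\hat v>0$, and then increases to infinity. Differentiating,
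\[
u''+u'=-(1-t)^2\Lambda''(t)=\sum_j\gamma_j^2\left(\frac{1-t}{1+t\gamma_j}\right)^2,
\]
which is positive and nonincreasing. Hence $u''>0$ on $[0,\hat v]$, and $u'''+u''\leq0$. The latter says that $e^vu''$ is nonincreasing, so $u''$ changes sign at most once, after $\hat v$.

Let $\Psi=(u')^2-2uu''$. Then $\Psi(\hat v)=0$ and $\Psi'=-2uu'''\geq2uu''$. So $\Psi$ is nondecreasing on the interval where $u''\geq0$, and $\Psi\geq0$ where $u''<0$. Thus $\Psi\leq0$ before $\hat v$ and $\Psi\geq0$ after it.

The signed root $\rho(v)=\operatorname{sign}(v-\hat v)\sqrt{2u(v)}$ is smooth and increasing, and $\rho''=-\Psi/\rho^3\leq0$. Therefore $\rho'\leq\rho'(0)=\sqrt c$, and
\[
\int_0^1e^{\Lambda}\frac{dt}{1-t}=e^M\int_0^\infty e^{-\rho(v)^2/2}dv\geq\frac{e^M}{\sqrt c}\int_{-\sqrt{2M}}^\infty e^{-x^2/2}dx=\int_0^\infty e^{Sv-cv^2/2}dv.\qquad\square
\]

\subsubsection{Sums of exponential variables}

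Let $N$ be the sum of a non-degenerate normal variable and an independent linear combination of independent exponentials. Its density $f$ is smooth, bounded, positive, and log-concave, as convolution preserves log-concavity. Let $H(s)=P(N\geq s)$. Below, $E$, $E'$, and $E_1',\dots,E_d'$ are further independent standard exponentials, and
\[
[x_1,\dots,x_d]=\E f(x_1E_1'+\dots+x_dE_d')>0.
\]

\begin{lem}\label{l:exp}
\begin{enumerate}
\item $\E H(xE)-\E H(x'E)=(x'-x)[x,x']$.
\item $(1+x)P(N+E'\geq xE)$ is nondecreasing in $x$.
\item If $x\leq x'$ and $w\leq w'$, then $[x,w][x',w']\leq[x,w'][x',w]$.
\end{enumerate}
\end{lem}
Subtracting a multiple of another exponential from $N$ shows that Points 1 and 3 can also be used with a common extra argument in every bracket.

\medskip
\textbf{Proof.} Let $T=\E H(xE+x'E')$. Integrating by parts in $E'$, and then in $E$, gives
\[
T=\E H(xE)-x'[x,x']=\E H(x'E)-x[x,x'].
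\]
This proves Point 1. It also gives $(x-x')T=x\E H(xE)-x'\E H(x'E)$. Take $x'=-1$. The quantity $x\E H(xE)$ equals $\int_0^\infty H(s)e^{-s/x}ds$ for $x>0$ and $-\int_0^\infty H(-s)e^{-s/|x|}ds$ for $x<0$, so it is nondecreasing. This proves Point 2.

The laws of $xE$ increase with $x\in\mathbb R$ in the likelihood ratio order. For two values of the same sign, the ratio of densities is monotone, and otherwise the supports are ordered. Hence, if $A$ and $B$ are positive and bounded with $A/B$ nonincreasing, then $\E A(xE)/\E B(xE)$ is nonincreasing in $x$. For $s<s'$, log-concavity makes $f(s'+\cdot)/f(s+\cdot)$ nonincreasing, so $\E f(s'+wE')/\E f(s+wE')$ is nonincreasing in $w$. Equivalently, for $w\leq w'$, $\E f(s+w'E')/\E f(s+wE')$ is nonincreasing in $s$. A second application shows that $[x,w']/[x,w]$ is nonincreasing in $x$. \hfill$\square$

\begin{lem}\label{l:med}
If $m_k\geq-1$ for all $k$ and $\sum_km_k\leq0$, then $G(m)\geq1/2$.
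\end{lem}

\textbf{Proof.} As $G$ is nonincreasing, we may assume $\sum_km_k=0$. Let $m_0=-1$ and $N=\xi+\sum_{k=0}^Km_kE_k$, with an independent $\xi\sim\mathcal N(0,\varepsilon^2)$. Then $\E(N)=-1$. It suffices to show $P(N\leq0)\geq1/2$ and let $\varepsilon\to0$.

Let $\tau(x)=\varepsilon^2+\E\left(\sum_km_k^2E_k\mid N=x\right)$. Integrating by parts in each summand gives $\E[(N+1)\psi(N)]=\E[\tau(N)\psi'(N)]$ for smooth compactly supported $\psi$. So the density $f$ of $N$ satisfies $(\tau f)'=-(x+1)f$. By Efron (1965), if $N_1$ and $N_2$ are independent with log-concave densities, then $\E(N_1\mid N_1+N_2=x)$ is nondecreasing in $x$. As $1+m_k\geq0$, it follows that
\[
\tau(x)+x=\varepsilon^2+\E(\xi\mid N=x)+\sum_{k=0}^K(1+m_k)\E(m_kE_k\mid N=x)
\]
is nondecreasing.

Let $\rho(x)=\operatorname{sign}(x)\left(2\int_0^xs\,ds/\tau(s)\right)^{1/2}$. It is increasing, and $\rho(-\infty)=-\infty$ because $\tau(x)\leq\tau(0)+|x|$ for $x<0$. Solving the differential equation for $\tau f$, the density of $\rho(N)$ at $\rho(x)$ is proportional to $e^{-\rho(x)^2/2}\lambda(x)$, where
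\[
\lambda(x)=\frac{\rho(x)}x\exp\left(-\int_0^x\frac{ds}{\tau(s)}\right),\qquad(\log\lambda)'(x)=\frac{x^2/\rho(x)^2-\tau(x)-x}{x\,\tau(x)}.
\]
Now $x^2/\rho(x)^2$ is a weighted harmonic mean of $\tau(s)$ over $s$ between $0$ and $x$. If $0\leq s\leq x$, then $\tau(s)\leq\tau(s)+s\leq\tau(x)+x$. If $x\leq s\leq0$, both inequalities are reversed. So $\lambda$, which is continuous at zero, is nonincreasing. The density of $\rho(N)$ is therefore at least as large at $-w$ as at $w$, for every $w>0$. Hence $P(N\leq0)\geq1/2$. \hfill$\square$

\subsection{Proof of Theorem \ref{t:el}}

\subsubsection{Decomposing the rejection probability}

$W$ is nondecreasing in each coordinate. Adding a nonnegative constant to the $Z_k$, we may thus assume $\sum_km_k=0$, where $m_k=\E(Z_k)$. By Lemma \ref{l:two}, we may assume that each $Z_k$ is constant or takes two values.

Let $R$ be the set of points $y$ in the support of $Z$ with $W(y)\geq z^2/2$. It is an increasing set, and we may assume that it is not empty. It does not contain the lowest point of the support. At that point the entries sum to at most zero, so the concave function in the definition of $W$ has slope at most $-2-y_{(K)}<0$ at zero, and $W=0$.

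For each non-constant $Z_k$, draw independently a time $T_k$ with the cdf $F_k$ of Lemma \ref{l:time}. Let $Z_k(t)=h_k$ if $T_k\leq t$, and $Z_k(t)=l_k$ otherwise. Constant coordinates stay at $m_k$. For them we set $\varphi_k^{m_k}=1$, which satisfies Points 1 and 3 of Lemma \ref{l:time}. Then $Z(0)$ has the law of $Z$.

Call $e=(i,(y_k)_{k\neq i})$ an \emph{edge} if setting coordinate $i$ to $h_i$ gives a point in $R$, while setting it to $l_i$ does not. Almost surely, the path $t\mapsto Z(t)$ goes from the lowest point to the highest one coordinate at a time, so it crosses exactly one edge. Also, $Z(0)\in R$ if and only if that crossing occurs by time zero. By independence, the probability of crossing $e$ during $dt$ is $c_eD_e(t)dt$, for a constant $c_e>0$ and
\[
D_e(t)=g_i(t)\prod_{k\neq i}\varphi_k^{y_k}(t).
\]
Let $B_e=\int_{-\infty}^0D_e$ and $A_e=\int_0^1D_e$. Then $P(Z\in R)=\sum_ec_eB_e$ and $\sum_ec_e(A_e+B_e)\leq1$. Hence
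\begin{equation}\label{e:edge}
P(Z\in R)\leq\max_e\frac{B_e}{A_e+B_e}.
\end{equation}

\subsubsection{Bounding the ratio for one edge}

Fix an edge $e$, and define
\begin{align*}
\ell(t)&=\log(1-t)+\log D_e(t),\\
\Lambda(t)&=\log(1-t)+ts_i+\log(1+t\beta_i)+\sum_{k\neq i}\log(1+ty_k).
\end{align*}
Apply Points 1 and 2 of Lemma \ref{l:time}. The factors $e^{-tm_k}$ multiply to one, because $\sum_km_k=0$. We obtain $\ell\geq\Lambda$ on $[0,1)$, and $\ell'(0)=\Lambda'(0)=:S$.

Let $y\in R$ be the upper end of the edge. Deleting its $i$th entry rather than its largest can only increase the sum in $W$, and $e^{ts_i}(1+t\beta_i)\geq1-t$. So $M:=\max_{[0,1)}\Lambda\geq W(y)\geq z^2/2$. As $D_e\,dt=e^{\ell}dt/(1-t)=e^\ell dv$, Lemma \ref{l:gauss} gives $S>0$ and
\begin{equation}\label{e:A1}
A_e\geq\int_0^\infty e^{Sv-c_1v^2/2}dv,\qquad c_1=\frac{S^2}{2M}.
\end{equation}

By Point 3 of Lemma \ref{l:time}, $\ell$ is regular, with some constant $V\geq0$. Integrating \eqref{e:reg} shows that $\ell(t)-St+Vv^2/2$ is nonnegative for $t>0$ and nonpositive for $t<0$. The same sign pattern holds for $t-v+v^2/2$, since $t=1-e^{-v}$. As $S>0$, it follows that
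\begin{equation}\label{e:A2}
A_e\geq\int_0^\infty e^{Sv-c_2v^2/2}dv,\qquad B_e\leq\int_{-\infty}^0e^{Sv-c_2v^2/2}dv,\qquad c_2=S+V.
\end{equation}

Let $c=\min(c_1,c_2)$. The lower bound on $A_e$ holds with $c$, by \eqref{e:A1} or \eqref{e:A2}. The upper bound on $B_e$ holds with $c$, because $c\leq c_2$. Therefore
\[
\frac{B_e}{A_e+B_e}\leq\frac{\int_{-\infty}^0e^{Sv-cv^2/2}dv}{\int_{-\infty}^\infty e^{Sv-cv^2/2}dv}=1-\Phi\left(\frac S{\sqrt c}\right)\leq1-\Phi\left(\sqrt{2M}\right)\leq1-\Phi(z).
\]
Together with \eqref{e:edge}, this proves Point 1.

\subsubsection{Coverage}\label{s:cov}

Let the $X_k$ be independent in a fixed interval $[a,b]$, and let $\theta=\frac1K\sum_k\E(X_k)$. If $\theta=a$, then all the $X_k$ equal $a$ almost surely, and $L=a$. If $\theta>a$, the entries of $y^-(\theta)$ are independent, at least $-1$, and have means summing to zero. The event $L>\theta$ implies $2W(y^-(\theta))\geq z_{1-\alpha/2}^2$, so it has probability at most $\alpha/2$ by Point 1. By symmetry, $P(U<\theta)\leq\alpha/2$. This proves Point 2.

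Given $\Ext$, the observed anchors are fixed. By Lemma \ref{l:ext}, the $X_k$ are then independent in $[a,b]$, two of them being constant, and their means average to $ATE(\Ext)$. The same argument proves Point 3. \hfill$\square$

\subsection{Proof of Theorem \ref{t:bb}}

\subsubsection{The inequality}

We follow the chain induction of Vlassis and Thomas (2026), except that the variables not yet placed in the chain stay in the statistic at their means. By Lemma \ref{l:two}, assume that $Z_1,\dots,Z_d$ take two values, with $l_1\leq\dots\leq l_d$, and that the other $Z_k$ are constant. Let $G_\varepsilon(y)=P(\sum_ky_kE_k\leq E_0+\xi)$, with an independent $\xi\sim\mathcal N(0,\varepsilon^2)$.

A $k$-\emph{state} is a vector whose first $k$ coordinates are at their low or high values, and whose other coordinates are at their means. A $k$-\emph{chain} is a sequence $y^0,\dots,y^k$ of $k$-states that starts with the first $k$ coordinates low and raises one at each step. Its measure $\nu$ puts mass $G_\varepsilon(y^j)-G_\varepsilon(y^{j+1})$ on $y^j$ for $j<k$, and mass $G_\varepsilon(y^k)$ on $y^k$. We claim that for every nonnegative nondecreasing function $\psi$ on $k$-states, some $k$-chain satisfies
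\begin{equation}\label{e:chain}
G_\varepsilon(m)\,\E\psi(Z_1,\dots,Z_k,m_{k+1},\dots,m_K)\leq\int\psi\,d\nu.
\end{equation}

For $k=0$, this is an equality. Assume the claim for some $k<d$, and let $\psi$ be defined on $(k+1)$-states. Let $l,h,p,q$, and $\mu=m_{k+1}$ refer to $Z_{k+1}$, and write $(y,x)$ for $y$ with coordinate $k+1$ set to $x$. Take the chain $y^0,\dots,y^k$ given by the claim for the function $q\psi(y,l)+p\psi(y,h)$. For $j\leq k$, let
\[
G_j^x=G_\varepsilon(y^j,x),\qquad\kappa_j=\frac{G_j^\mu-G_j^h}{G_j^l-G_j^h}\in(0,1),
\]
and set $G_{k+1}^x=\kappa_{k+1}=0$. We first show that for $0\leq j\leq k$,
\begin{equation}\label{e:ladder}
\kappa_{j+1}\leq\kappa_j,\qquad(1-\kappa_{j+1})\left(G_j^h-G_{j+1}^h\right)\geq p\left(G_j^\mu-G_{j+1}^\mu\right).
\end{equation}

For $j=k$, Point 2 of Lemma \ref{l:exp} gives $(1+h)G_k^h\geq(1+\mu)G_k^\mu$. Moreover, $p\leq(1+\mu)/(1+h)$ because $l\geq-1$. So \eqref{e:ladder} holds.

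For $j<k$, the step from $y^j$ to $y^{j+1}$ raises one coordinate from some $l'\leq l$ to some $h'$. Let $N=\xi+E_0-\sum_iy^j_iE_i$, where the sum omits that coordinate and coordinate $k+1$. By Point 1 of Lemma \ref{l:exp},
\[
\kappa_j=q\frac{[l',\mu,h]}{[l',l,h]},\qquad\kappa_{j+1}=q\frac{[h',\mu,h]}{[h',l,h]},\qquad1-\kappa_{j+1}=p\frac{[h',l,\mu]}{[h',l,h]},
\]
and $G_j^x-G_{j+1}^x=(h'-l')[l',h',x]$. Point 3 of that lemma, with extra argument $h$ and $(x,x',w,w')=(l',h',l,\mu)$, gives the first inequality in \eqref{e:ladder}. With extra argument $h'$ and $(x,x',w,w')=(l',l,\mu,h)$, it gives the second.

By the first inequality, we can draw $I\in\{-1,0,\dots,k\}$ with $P(I\geq j)=\kappa_j$ for $0\leq j\leq k$. For $I\geq0$, let $\nu_I$ be the measure of the $(k+1)$-chain
\[
(y^0,l),\dots,(y^I,l),(y^I,h),\dots,(y^k,h).
\]
Let $\nu_{-1}$ be $\nu_0$ without its mass at $(y^0,l)$. The mass that $\nu_I$ gives to the states built from $y^j,\dots,y^k$ is $G_j^l$ if $I\geq j$, and $G_j^h$ otherwise. Its expectation is $G_j^\mu$. So the pair $\{(y^j,l),(y^j,h)\}$ has expected mass $G_j^\mu-G_{j+1}^\mu$. The state $(y^j,h)$ has expected mass $(1-\kappa_{j+1})(G_j^h-G_{j+1}^h)$, which by \eqref{e:ladder} is at least a share $p$ of the pair's. As $\psi$ is nondecreasing,
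\[
\E\int\psi\,d\nu_I\geq\sum_{j=0}^k\left(G_j^\mu-G_{j+1}^\mu\right)\left[q\psi(y^j,l)+p\psi(y^j,h)\right].
\]
By the choice of the chain and the independence of $Z_{k+1}$, this sum is at least the left-hand side of \eqref{e:chain} for $k+1$. Some value of $I$ does at least as well as the average. We can take it nonnegative, since $\nu_{-1}\leq\nu_0$ and $\psi\geq0$. This proves the claim.

Now let $k=d$, and let $\psi$ be the indicator of the increasing set $R$ of $d$-states with $G(y)\leq\gamma$, which we may assume is not empty. The mass of $R$ under a chain measure is zero or telescopes to the value of $G_\varepsilon$ at the chain's first state in $R$. So $G_\varepsilon(m)P(Z\in R)\leq\max_{y\in R}G_\varepsilon(y)$. As $\varepsilon\to0$, $G_\varepsilon\to G$ pointwise, because $E_0$ has a density. This proves Point 1.

\subsubsection{The factor two, and coverage}

The bound in Point 2 follows from Point 1 and Lemma \ref{l:med}. For sharpness, let $K$ be even, and let $Z$ be constant with half of its entries equal to $1$ and half equal to $-1$. By the central limit theorem, $G(Z)\to1/2$ as $K\to\infty$. So for any $\gamma>1/2$, $P(G(Z)\leq\gamma)=1$ for large $K$.

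Next, let $Z_2=\dots=Z_K=-1$, and let $Z_1$ equal $K/\pi-1$ with probability $\pi$ and $-1$ otherwise. The means sum to zero. With probability $\pi$, $G(Z)=1-(1-\pi/K)^K$, which is less than $\pi$. As $\pi$ ranges over $(0,1]$, this value covers $(0,1/2]$. So the constant $1$ fails.

Point 3 follows from Point 2 with $\gamma=\alpha/4$, by the argument in Section \ref{s:cov}. \hfill$\square$

\subsection{Proof of Theorem \ref{t:asy}}

\subsubsection{The endpoints}

Point 1 of Assumption \ref{h:mom} implies $\max_k|X_k|=O_p(K^{1/r})$. With Points 2 and 3, this gives $\delta:=(b-a)/(K\hV^{1/2})=o_p(1)$. It thus suffices to consider deterministic sequences of samples with $\delta\to0$.

Fix $w>0$ and let $\theta=\hATE-w\hV^{1/2}$. We have
\[
(K-1)\hV\leq\frac1K\sum_k(X_k-a)^2\leq(b-a)\left(\hATE-a\right).
\]
So $\hATE-a\geq\hV^{1/2}/(2\delta)$, and eventually $\theta\in(a,b)$. Let $u_k=(X_k-\theta)/(K\hV^{1/2})$ and $u_0=(a-\theta)/(K\hV^{1/2})$. Then
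\[
\sum_{k=1}^Ku_k=w,\qquad\sum_{k=1}^Ku_k^2\to1,\qquad\max_{0\leq k\leq K}|u_k|\leq\delta.
\]
$W(y^-(\theta))$ is the maximum over $0\leq\lambda<1/|u_0|$ of $2\log(1+\lambda u_0)+\sum_{k<K}\log(1+\lambda u_{(k)})$. This concave function converges to $\lambda w-\lambda^2/2$ uniformly on compact sets, so $W(y^-(\theta))\to w^2/2$. By Lyapunov's theorem,
\[
G(y^-(\theta))=P\left(\sum_{k=0}^Ku_kE_k\leq0\right)\to1-\Phi(w).
\]
Both statistics are monotone in $\theta$, and $w$ is arbitrary, so the lower endpoints are as stated. The upper endpoints follow by symmetry.

\subsubsection{The distance between the two targets}

Let $\mu_k=\E(X_k)$ and $\Delta_k=\E(X_k\mid\Ext)-\mu_k$, so that $ATE(\Ext)-ATE=\frac1K\sum_k\Delta_k$. By Lemma \ref{l:ext}, $\Pi=\sum_{k\notin\{J,J'\}}\pi_k=O_p(1)$.

If $k\notin\{J,J'\}$ and $\pi_k\leq1/2$, H\"older's inequality gives
\[
|\Delta_k|=\frac1{1-\pi_k}\left|\int_{I_k^c}(x-\mu_k)P_k(dx)\right|\leq4C\pi_k^{1-1/r}.
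\]
By H\"older's inequality again, these terms sum to at most $4CK^{1/r}\Pi^{1-1/r}$. There are at most $2+2\Pi$ other villages, and each has $|\Delta_k|\leq\max_j|X_j|+C=O_p(K^{1/r})$. Hence $\sum_k|\Delta_k|=O_p(K^{1/r})$. The last equality in Point 3 follows from $r>2$ and Point 2 of Assumption \ref{h:mom}. \hfill$\square$

\end{document}
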